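\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}
\title{\textbf{Relations by quadratures along the trajectories of rational vector fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rational vector fields on $\C^n$ together with the functions obtained by quadratures in the classical sense, where composition and the solution of implicit equations are allowed as well as integration. We show that such a function vanishes on a generic trajectory exactly when it vanishes on the corresponding leaf of a canonical rational foliation. It follows that one generic trajectory satisfies $r$ independent relations of this kind if and only if there are $r$ pairs of one-forms, over a finite algebraic extension of the rational function field, each of which satisfies Singer's equations modulo the preceding ones. The case $r=1$ strengthens the theorem of Aziz, Christopher, Pantazi and Walcher on Liouvillian first integrals. The case $r=n-1$ characterizes the vector fields that are solvable by quadratures. The proof is based on the derived series of a Lie algebra of derivations.
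\end{abstract}

\section{Introduction and overview of results}

Solving a differential equation by quadratures traditionally involves three kinds of steps: one integrates, one substitutes, and one solves the resulting equations for some of the variables. The Liouvillian functions of differential algebra are not closed under the last step. For instance, the inverse of $we^w$ is not Liouvillian (Rosenlicht \cite{Ros}). Implicit representations were studied by Ritt \cite{Ritt} for integrals and for linear equations of second order, and by Risch \cite{Risch} for elementary integrals.

For Liouvillian functions the basic results are due to Singer \cite{Singer}. He proved that a system with a generic solution satisfying a Liouvillian relation has a Liouvillian first integral, and that a planar system with such an integral has an integrating factor with rational logarithmic differential. Versions for more variables were given by \.Zo{\l}\c{a}dek \cite{Zol} and Zhang \cite{Zhang}. Casale \cite{Cas11} extended Singer's theorems on Liouvillian solutions and first integrals to arbitrary dimension and codimension.

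Our starting point is a theorem of Aziz, Christopher, Pantazi and Walcher \cite[Theorem 3]{ACPW}. If a rational vector field $\X$ on $\C^n$ has a Liouvillian first integral, then there are one-forms $\omega\neq0$ and $\alpha$ over a finite algebraic extension of $K=\C(x_1,\ldots,x_n)$ with
\begin{equation}\label{singer}
\omega(\X)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0 .
\end{equation}
Christopher, Pantazi and Walcher \cite{CPW} showed that the algebraic extension cannot be avoided. Kumbhakar, Sahu and Srinivasan \cite{KSS} recently gave a proof by Picard--Vessiot theory, which also allows coefficients in a general differential field. These results start from an explicit Liouvillian tower, and their proofs descend along it.

The aim of this paper is to treat the full class $\Q$ of functions obtained by integrations, substitutions and inversions in any order, and to describe \emph{all} relations in this class that hold along a generic trajectory. We call a sequence of pairs $(\omega_j,\alpha_j)$ of algebraic one-forms a \emph{chain} if each pair satisfies \eqref{singer} modulo the preceding $\omega_i$. The longest chains all define the same rational foliation $\R$. Our main result is Theorem \ref{main}: the leaf of $\R$ is the smallest analytic set defined by functions of $\Q$ that contains a given generic trajectory. It has the following consequences.
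\begin{itemize}
\item One generic trajectory satisfies $r$ independent relations in $\Q$ if and only if there is a chain of length $r$ (Corollary \ref{crit}).
\item The conclusion \eqref{singer} of \cite{ACPW} holds as soon as a single nonzero function of $\Q$ vanishes on a single Zariski dense trajectory. In particular, a vector field with a first integral in $\Q$ has a Liouvillian one (Corollary \ref{first}).
\item If one generic solution is obtained by quadratures, then all generic solutions are, and $2n-1$ integrations suffice (Corollary \ref{solve}).
\end{itemize}
For $r\geq2$ the criterion is strictly weaker than the existence of $r$ independent Liouvillian first integrals, as we show in Section \ref{example}.

That a chain can be integrated is classical. It is the method of Lie, in the form of the solvable structures of Basarab-Horwath \cite{BH} and Hartl and Athorne \cite{HA}; see also \cite{CFG}, and \cite{Cas09} for Galoisian obstructions. Our contribution is the converse. Its proof uses derivations that respect a given analytic function, an idea found in Ax \cite{Ax} and Wilkie \cite{Wilkie}. The Lie algebra in which we work is an elementary substitute for the infinitesimal Galois group of Umemura \cite{Ume} and the groupoid of Malgrange \cite{Mal}. Neither theory is needed, and the proof does not use the theorem of \cite{ACPW}.

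\section{Background and some known results}

\subsection{Functions obtained by quadratures}

All germs are germs of holomorphic functions, at arbitrary points of the spaces $\C^N$, $N\geq1$.

\begin{definition}
The class $\Q$ is the smallest class of germs that contains the polynomials and is closed under the following operations.
\begin{enumerate}[(Q1)]
\item \emph{Composition.} If $f,h_1,\ldots,h_N\in\Q$, then $f(h_1,\ldots,h_N)\in\Q$ whenever it is defined.
\item \emph{Implicit functions.} If $f(z,w)\in\Q$ vanishes at $(a,b)\in\C^N\times\C$ and $f_w(a,b)\neq0$, then the germ $h$ with $h(a)=b$ and $f(z,h(z))=0$ lies in $\Q$.
\item \emph{Integration.} If all first partial derivatives of $f$ lie in $\Q$, then $f\in\Q$.
\end{enumerate}
\end{definition}

\begin{remark}\label{Qrem}
\begin{enumerate}[(a)]
\item The class contains $1/z$, $\log z$, $\exp z$, and the branches of algebraic functions away from their poles and discriminants. By eliminating one unknown at a time, (Q2) extends to systems with invertible Jacobian. Thus inverse maps, elliptic functions and Lambert's function belong to $\Q$.
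\item Induction over (Q1)--(Q3) shows that $\Q$ is closed under differentiation, and that a germ in $\Q$ induces germs in $\Q$ at all nearby points.
\item A \emph{Liouvillian extension} of $K$ arises by adjoining finitely many algebraic elements, integrals of closed one-forms, and exponentials of such integrals, without new constants. Choosing holomorphic solutions of the defining equations embeds it in the field of meromorphic functions on a ball. (A transcendental generator remains transcendental, since otherwise a trace or a norm would yield a new constant.) Hence every Liouvillian function lies in $\Q$ outside a proper analytic subset of a ball.
\end{enumerate}
\end{remark}

\subsection{Chains of one-forms}

We fix $n\geq2$ and a nonzero vector field
\[
\X=\sum_{i=1}^nP_i\frac{\partial}{\partial x_i},\qquad P_i\in K.
\]
A one-form over a field $L$ is an expression $\sum b_i\,dx_i$ with $b_i\in L$. The condition $\omega(\X)=0$ is written $\omega\wedge\Omega=0$ in \cite{ACPW}, where $\Omega$ is the $(n-1)$-form of $\X$.

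\begin{definition}
A \emph{chain} of length $r\geq0$ for $\X$ consists of one-forms $\omega_j,\alpha_j$, $1\leq j\leq r$, over a finite algebraic extension of $K$, such that $\omega_1\wedge\cdots\wedge\omega_r\neq0$, all $\omega_j(\X)=0$, and
\begin{equation}\label{chain}
d\omega_j\equiv\alpha_j\wedge\omega_j,\qquad d\alpha_j\equiv0\qquad \mod \omega_1,\ldots,\omega_{j-1}.
\end{equation}
The greatest length of a chain is denoted by $\rho$.
\end{definition}

Here a two-form is congruent to zero if it vanishes on the common kernel of $\omega_1,\ldots,\omega_{j-1}$. Equivalently, its wedge product with $\omega_1\wedge\cdots\wedge\omega_{j-1}$ is zero. Clearly $\rho\leq n-1$, and a chain of length one is a solution of \eqref{singer}. The definition applies equally to vector fields with algebraic coefficients.

Let $k\subset\C$ be the algebraic closure of the field generated by the complex coefficients of the $P_i$. It is countable.

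\begin{lemma}\label{hull}
There is a chain of length $\rho$ over $\overline{k(x)}$. The span $\R$ of its forms $\omega_1,\ldots,\omega_\rho$ over $\overline K$ contains the forms $\omega_j'$ of every other chain. Moreover $\R$ is integrable and has a basis over $k(x)$.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{special} of the appendix, with $C=k$. Suppose that some $\omega_j'$ is not in $\R$, and take $j$ minimal. Then $(\omega_j',\alpha_j')$ can be appended to the given chain, which contradicts the definition of $\rho$. Integrability is clear from \eqref{chain}. The automorphisms of $\overline{k(x)}$ over $k(x)$ map chains to chains, so they fix the reduced echelon basis of $\R$.
\end{proof}

Thus $\R$ defines a rational foliation of codimension $\rho$ to which $\X$ is tangent.

A point $p\in\C^n$ is called \emph{generic} if its coordinates are algebraically independent over $k$. At such a point every nonzero element of $k(x)$ is holomorphic and nonzero. A trajectory is \emph{generic} if no nonzero polynomial over $k$ vanishes on it, and then all but countably many of its points are generic. Every Zariski dense trajectory is generic. Generic trajectories also exist when $\X$ has rational first integrals.

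\section{Extension of Singer's theorem to relations by quadratures}

\subsection{The main result}

\begin{theorem}\label{main}
Let $p$ be a generic point, and let $\gamma$ and $\Lambda$ be the germs at $p$ of the trajectory of $\X$ and of the leaf of $\R$.
\begin{enumerate}[(a)]
\item $\Lambda$ is the zero set of germs $G_1,\ldots,G_\rho\in\Q$ with independent differentials at $p$. They are obtained by $2\rho$ integrations, together with algebraic functions, exponentials, compositions and implicit functions.
\item A germ $f\in\Q$ at $p$ vanishes on $\gamma$ if and only if it vanishes on $\Lambda$.
\end{enumerate}
\end{theorem}

The proof needs four lemmas. We fix an algebraically closed field $\U$ that contains the convergent power series in $t$ and carries a derivation $\delta$ extending $d/dt$. We require that its field of constants is $\C$, and that every linear differential system over $\U$ has a fundamental matrix in $\U$ (see Section \ref{field}). Let
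\[
\fg=\{v:\ v\text{ is a $\C$-linear derivation of }\U,\ v\delta=\delta v\}.
\]
This is a complex Lie algebra, and $\delta$ is a central element. For any Lie algebra $\fa$ we put $D^0\fa=\fa$ and $D^{m+1}\fa=[D^m\fa,D^m\fa]$. These are ideals of $\fa$.

The elements of $\fg$ are purely algebraic objects and need not obey the chain rule for transcendental functions. The first lemma shows that each integration costs at most one step in the derived series.

\begin{lemma}\label{rule}
For every germ $f\in\Q$ at $a\in\C^N$ there is an $m$ such that
\begin{equation}\label{cr}
v(f\circ g)=\sum_{i=1}^N\Big(\frac{\partial f}{\partial z_i}\circ g\Big)\,v(g_i)
\end{equation}
for all $v\in D^m\fg$ and all holomorphic germs $g:(\C,0)\to(\C^N,a)$.
\end{lemma}

\begin{proof}
For polynomials one may take $m=0$. We go through the three operations, and let $m$ be an index that works for all the germs to which the operation is applied.

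\noindent\textbf{(Q1).} Apply \eqref{cr} to $f$ along the curve $h\circ g$, and then to each $h_i$ along $g$.

\noindent\textbf{(Q2).} Apply \eqref{cr} to $f$ along the curve $(g,h\circ g)$, on which $f$ vanishes. This gives $0=\sum f_{z_i}v(g_i)+f_w\,v(h\circ g)$. Since $h_{z_i}=-f_{z_i}/f_w$, this is \eqref{cr} for $h$.

\noindent\textbf{(Q3).} Write $f_i$ and $f_{il}=f_{li}$ for the first and second partial derivatives of $f$, composed with $g$. By assumption $v(f_i)=\sum_lf_{il}v(g_l)$ for $v\in D^m\fg$. Put
\[
\varepsilon(v)=v(f\circ g)-\sum_if_i\,v(g_i).
\]
Let $v,w\in D^m\fg$. Since $v$ commutes with $\delta$ and $\delta(f\circ g)=\sum f_i\,\delta g_i$, we have
\[
\delta\varepsilon(v)=\sum_i\big(v(f_i)\,\delta g_i-\delta f_i\;v(g_i)\big)=\sum_{i,l}f_{il}\big(v(g_l)\,\delta g_i-\delta g_l\;v(g_i)\big)=0 .
\]
So $\varepsilon(v)$ and $\varepsilon(w)$ lie in $\C$. Therefore
\begin{align*}
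0&=v(\varepsilon(w))-w(\varepsilon(v))\\
&=\varepsilon([v,w])-\sum_{i,l}f_{il}\big(v(g_l)w(g_i)-w(g_l)v(g_i)\big)=\varepsilon([v,w]).
\end{align*}
As $\varepsilon$ is $\C$-linear, it vanishes on $D^{m+1}\fg$.
\end{proof}

The next lemma is a standard consequence of Lie's theorem. We prove it because our algebras have infinite dimension.

\begin{lemma}\label{lie}
Let $\fr$ be a proper subalgebra of finite codimension in a complex Lie algebra $\fa$, with $D^m\fa\subset\fr$ for some $m$. Then there are linear forms $\lambda\neq0$ and $\chi$ on $\fa$ such that $\ker\lambda$ is a subalgebra containing $\fr$, and
\begin{equation}\label{aff}
\lambda([v,w])=\chi(v)\lambda(w)-\chi(w)\lambda(v),\qquad \chi([v,w])=0\qquad(v,w\in\fa).
\end{equation}
\end{lemma}

\begin{proof}
Let $\fb\supset\fr$ be a maximal proper subalgebra. Let $I=D^i\fa$ be the last term of the derived series that is not contained in $\fb$, and put $J=I\cap\fb$. Then $D^m\fb\subset[I,I]\subset J$ and $[J,I]\subset J$. Hence $\fb$ acts on the nonzero finite dimensional space $I/J$ through a solvable Lie algebra.

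By Lie's theorem there are $e\in I\setminus J$ and a character $\chi$ of $\fb$ with $[b,e]\equiv\chi(b)e$ modulo $J$ for all $b\in\fb$. Note that $\chi(J)=0$. The space $\fb\oplus\C e$ is a subalgebra, so it equals $\fa$. Define $\lambda(b+ce)=c$ and $\chi(b+ce)=\chi(b)$. Then \eqref{aff} follows from
\[
[b+ce,\,b'+c'e]\equiv[b,b']+\big(c'\chi(b)-c\chi(b')\big)e\mod J. \qedhere
\]
\end{proof}

We now turn subalgebras of $\fg$ into algebraic one-forms.

\begin{lemma}\label{build}
Let $z_1,\ldots,z_q\in\U$ be algebraically independent over $\C$, and let $F$ be the algebraic closure of $\C(z)$ in $\U$. Assume that all $Y_i:=\delta z_i$ lie in $F$, and let $\Y=\sum Y_i\,\partial/\partial z_i$. For $v\in\fg$ write $v(z)=(v(z_1),\ldots,v(z_q))$. Fix $m$ and put
\[
\fk=\{v\in\fg:\ v(z)=0\},\qquad \fr=\fk+\C\delta+D^m\fg .
\]
If the vectors $v(z)$, $v\in\fr$, span a subspace of codimension $r$ in $\U^q$, then $\Y$ has a chain of length $r$ over $F$.
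\end{lemma}

\begin{proof}
\textbf{Step 1: The variational equation.} The field $F$ is stable under $\delta$. For each $\xi\in\U^q$ there is a unique $\C$-linear derivation $F\to\U$ with $z\mapsto\xi$. It commutes with $\delta$ if and only if
\[
\delta\xi_i=\sum_l\frac{\partial Y_i}{\partial z_l}\,\xi_l\qquad(1\leq i\leq q),
\]
and then it extends to an element of $\fg$ by Lemma \ref{extend}. So $v\mapsto v(z)$ identifies $\fg/\fk$ with the solution space of this system. Since the system has a fundamental matrix in $\U$, we obtain an isomorphism
\begin{equation}\label{iso}
\U\otimes_\C(\fg/\fk)\cong\U^q .
\end{equation}
Lemma \ref{extend} also shows that
\begin{equation}\label{fixed}
F=\{y\in\U:\ u(y)=0\text{ for all }u\in\fk\}.
\end{equation}
We evaluate forms in the $dz_i$ on $v\in\fg$ by evaluating them on $v(z)$. For $b\in F$ we have $v(b)=\sum(\partial b/\partial z_i)v(z_i)$. Hence every one-form $\beta$ over $F$ satisfies
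\begin{equation}\label{cartan}
d\beta(v,w)=v(\beta(w))-w(\beta(v))-\beta([v,w])\qquad(v,w\in\fg).
\end{equation}

\noindent\textbf{Step 2: The forms $\omega_j$.} The space $\fr$ is the sum of the subalgebra $\fk$ and an ideal, so it is a subalgebra. By \eqref{iso} it has codimension $r$. Repeated use of Lemma \ref{lie} gives subalgebras
\[
\fg=\fg_0\supset\fg_1\supset\cdots\supset\fg_r=\fr,
\]
where $\fg_j$ is the kernel of a linear form $\lambda_j$ on $\fg_{j-1}$ that satisfies \eqref{aff} with some $\chi_j$. Let $T_j\subset\U^q$ be the $\U$-span of the vectors $v(z)$, $v\in\fg_j$. It has codimension $j$.

For $u\in\fk$ and $v\in\fg_j$ we have $u(v(z))=[u,v](z)\in T_j$. Thus $T_j$ is stable under the componentwise action of $u$. Applying $u$ to a vector of the reduced echelon basis of $T_j$ gives a vector of $T_j$ with zeros in all pivot positions, hence the zero vector. By \eqref{fixed} this basis lies in $F^q$. We can therefore choose independent one-forms $\omega_1,\ldots,\omega_r$ over $F$ such that $T_j$ is the common kernel of $\omega_1,\ldots,\omega_j$ for every $j$. Since $\delta\in\fr$, all $\omega_j(\Y)=0$.

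\noindent\textbf{Step 3: The forms $\alpha_j$.} Fix $j$, and choose $e\in\fg_{j-1}$ with $\lambda_j(e)=1$. Then $h:=\omega_j(e)$ is nonzero, and $\omega_j(v)=h\lambda_j(v)$ on $\fg_{j-1}$. Define
\[
a(v)=\frac{v(h)}{h}-\chi_j(v)\qquad(v\in\fg_{j-1}).
\]
The values of $\lambda_j$ and $\chi_j$ are constants. So \eqref{aff} and \eqref{cartan} give, for $v,w\in\fg_{j-1}$,
\begin{align}
d\omega_j(v,w)&=a(v)\,\omega_j(w)-a(w)\,\omega_j(v),\label{one}\\
a([v,w])&=v(a(w))-w(a(v)).\label{two}
\end{align}
Taking $v=u\in\fk$ and $w=e$ in \eqref{one}, we find $a(u)h=0$. Hence $a$ vanishes on $\fk$, and by \eqref{iso} it is given by a $\U$-linear form on $T_{j-1}$. Choose a set $S$ of indices such that the components $\xi_i$, $i\in S$, form a coordinate system on $T_{j-1}$. Then
\[
a(w)=\sum_{i\in S}a_i\,w(z_i)\qquad(w\in\fg_{j-1})
\]
with unique $a_i\in\U$. For $u\in\fk$, equation \eqref{two} reads $u(a(w))=a([u,w])$. Since $[u,w](z_i)=u(w(z_i))$, this means
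\[
\sum_{i\in S}u(a_i)\,w(z_i)=0\qquad\text{for all }w\in\fg_{j-1}.
\]
Thus all $u(a_i)=0$, and $a_i\in F$ by \eqref{fixed}. Put $\alpha_j=\sum_{i\in S}a_i\,dz_i$. By \eqref{cartan}, \eqref{one} and \eqref{two}, the two-forms $d\omega_j-\alpha_j\wedge\omega_j$ and $d\alpha_j$ vanish on $T_{j-1}$. This is \eqref{chain}.
\end{proof}

\begin{lemma}\label{rank}
Let $p$ be generic, and let $\gamma(t)$ be the solution with $\gamma(0)=p$. If $f_1,\ldots,f_\ell\in\Q$ vanish on $\gamma$, then the matrix $A=\big((\partial f_j/\partial x_i)\circ\gamma\big)$ has rank at most $\rho$ over $\U$.
\end{lemma}

\begin{proof}
The substitution $x_i\mapsto\gamma_i$ embeds $k(x)$ in $\U$ and transforms $\X$ into $\delta$. We identify $\overline{k(x)}$ with the algebraic closure $M$ of the image in $\U$. The field of constants of $M$ is the algebraically closed field $C=M\cap\C$. Let $H_1,\ldots,H_s$ be a transcendence basis of $C$ over $k$. These are algebraic first integrals of $\X$. Complete them to a transcendence basis of $M$ over $k$ by $q=n-s$ of the $\gamma_i$, which we call $z_1,\ldots,z_q$. Then $M=\overline{C(z)}$.

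A differential subfield is linearly disjoint, over its own constants, from the constants of the larger field \cite[Ch.~II, \S1]{Kol}. So the $z_i$ are algebraically independent over $\C$, and Lemma \ref{build} applies, with $M\subset F$. We take for $m$ an index for which Lemma \ref{rule} holds for all the $f_j$, and let $\fr$ and $r$ be as in Lemma \ref{build}.

We have $A\,v(\gamma)=0$ for every $v\in\fr$. For $v\in D^m\fg$ this is Lemma \ref{rule}, for $v=\delta$ it is the usual chain rule, and for $v\in\fk$ it holds because all $\gamma_i\in F$. The $z_i$ are among the $\gamma_i$, so these vectors $v(\gamma)$ span a space of dimension at least $q-r$. Hence
\[
\operatorname{rank}A\leq n-(q-r)=s+r .
\]

By Lemma \ref{build}, $\Y$ has a chain of length $r$ over $F$. By Lemma \ref{special} it also has one over $M$, say $(\omega_j,\alpha_j)$. These are forms in the $dz_i$, and in their equations \eqref{chain} the elements of $C$ are treated as constants. Now use $(H,z)$ as algebraic coordinates in place of $x$. In these coordinates $\X=\Y$, and the full exterior derivative agrees, modulo $dH_1,\ldots,dH_s$, with the one that treats $C$ as constant. Therefore
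\[
(dH_1,0),\ldots,(dH_s,0),\ (\omega_1,\alpha_1),\ldots,(\omega_r,\alpha_r)
\]
is a chain for $\X$ over $\overline{k(x)}\subset\overline K$. This shows $s+r\leq\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take a chain of length $\rho$ over a finite extension $k(x)(y)$ of $k(x)$. Since $p$ is generic, $y$ has a holomorphic branch at $p$. The coefficients of the chain then become germs in $\Q$, and the $\omega_j$ are independent at $p$.

Suppose that we have found $G_1,\ldots,G_{j-1}\in\Q$, vanishing at $p$ and with independent differentials there, whose zero set $\Lambda_{j-1}$ is an integral manifold of $\omega_1,\ldots,\omega_{j-1}$. Choose $n-j+1$ of the $x_i$ as coordinates $w$ on $\Lambda_{j-1}$. By (Q2), $\Lambda_{j-1}$ is given by $x=g(w)$ with all $g_i\in\Q$. Pulling back \eqref{chain} we get
\[
d(g^*\alpha_j)=0,\qquad d(g^*\omega_j)=g^*\alpha_j\wedge g^*\omega_j .
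\]
So we may define, in turn,
\[
\psi=\int g^*\alpha_j,\qquad G_j=\int e^{-\psi}\,g^*\omega_j,\qquad G_j(p)=0 .
\]
Both integrands are closed and have coefficients in $\Q$, so $G_j\in\Q$. The differential of $G_j$ on $\Lambda_{j-1}$ is nonzero at $p$, and $\omega_j$ vanishes on $\Lambda_j=\Lambda_{j-1}\cap\{G_j=0\}$. After $\rho$ steps we reach $\Lambda_\rho=\Lambda$.

(b) Since $\X$ is tangent to $\R$, we have $\gamma\subset\Lambda$. This gives one implication. For the other, complete $G=(G_1,\ldots,G_\rho)$ to a coordinate system $(G,w)$ at $p$ by some of the $x_i$. By Remark \ref{Qrem}, the derivations $\partial/\partial w_i$ of this system preserve $\Q$.

Let $f\in\Q$ vanish on $\gamma$. Lemma \ref{rank}, applied to $G_1,\ldots,G_\rho,f$, shows that $df$ is a linear combination of the $dG_j$ along $\gamma$. Hence the germs $\partial f/\partial w_i\in\Q$ vanish on $\gamma$ too. By iteration, all derivatives of $f$ with respect to $w$ vanish at $p$. Thus $f$ is zero on $\Lambda=\{G=0\}$.
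\end{proof}

\subsection{First integrals and solvability by quadratures}

We say that a trajectory \emph{satisfies $r$ independent relations in $\Q$} if, at one of its points, there are $r$ germs in $\Q$ that vanish on it and have independent differentials. By Remark \ref{Qrem}(b), on a generic trajectory this point can always be taken to be generic.

\begin{corollary}\label{crit}
For $1\leq r\leq n-1$ the following are equivalent.
\begin{enumerate}[(i)]
\item Some generic trajectory of $\X$ satisfies $r$ independent relations in $\Q$.
\item Every generic trajectory of $\X$ does so.
\item $\X$ has a chain of length $r$ over a finite algebraic extension of $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the greatest number of independent relations on any generic trajectory is $\rho$. An initial segment of a chain is a chain.
\end{proof}

The implication from (i) to (iv) in the next statement is the main theorem of \cite{ACPW}.

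\begin{corollary}\label{first}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\X$ has a Liouvillian first integral.
\item $\X$ has a nonconstant first integral in $\Q$.
\item Some nonzero germ in $\Q$ vanishes on some generic trajectory.
\item Equations \eqref{singer} have a solution with $\omega\neq0$ over a finite algebraic extension of $K$.
\end{enumerate}
Moreover, every first integral in $\Q$ is constant on the leaves of $\R$.
\end{corollary}

\begin{proof}
Remark \ref{Qrem}(c) shows that (i) implies (ii). If $\phi\in\Q$ is a nonconstant first integral and $p$ is a generic point of its domain, then $\phi-\phi(p)$ vanishes on the trajectory through $p$. This gives (iii). It also gives the last assertion, by Theorem \ref{main}(b) and the density of generic points. If (iv) fails, then $\rho=0$ and $\Lambda$ is open, so (iii) fails by Theorem \ref{main}(b). Finally, (iv) yields the Liouvillian first integral $\int\omega\exp(-\int\alpha)$.
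\end{proof}

Thus a proof that a vector field has no Liouvillian first integral also shows that none of its Zariski dense trajectories satisfies a nontrivial relation in $\Q$. The other extreme, $r=n-1$, gives a converse to Lie's method of integration.

\begin{corollary}\label{solve}
If the components of one generic solution of $\dot x=\X(x)$ lie in $\Q$, then $\X$ has a chain of length $n-1$. Conversely, given such a chain, the solution through every generic point lies in $\Q$ and is obtained with at most $2n-1$ integrations.
\end{corollary}

\begin{proof}
We may assume $P_1\neq0$ and work at a generic point, so that $\dot\gamma_1(0)\neq0$. If all $\gamma_i\in\Q$, then the germs $x_i-\gamma_i(\gamma_1^{-1}(x_1))$, $2\leq i\leq n$, are independent relations in $\Q$, and Corollary \ref{crit} applies. Conversely, if $\rho=n-1$, then $\Lambda$ is the trajectory. By Theorem \ref{main}(a) and (Q2), it is a graph over $x_1$ with components in $\Q$. It remains to compute $t=\int dx_1/P_1$ along this curve and to invert the result.
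\end{proof}

\begin{remark}
Genericity cannot be dropped, since a vector field with $\rho=0$ may have algebraic trajectories. For a trajectory that is not generic one restricts $\X$ to its Zariski closure $Z$. Lemma \ref{build} then applies to a transcendence basis of $\C(Z)$, and the same proof gives Theorem \ref{main} with chains over $\overline{\C(Z)}$, at all points of the trajectory outside a countable set.
\end{remark}

\subsection{A three dimensional example}\label{example}

For $r\geq2$, the conditions of Corollary \ref{crit} do not imply the existence of $r$ independent Liouvillian first integrals. Consider
\[
\X=x\frac{\partial}{\partial x}+\frac{\partial}{\partial y}+\frac1{y(x-1)}\frac{\partial}{\partial z},\qquad
\omega_1=\frac{dx}x-dy,\qquad\omega_2=dz-\frac{dy}{y(x-1)} .
\]
Here $d\omega_1=0$, and $d\omega_2$ is a multiple of $\omega_1\wedge dy$. With $\alpha_1=\alpha_2=0$ this is a chain of length two. One Liouvillian first integral is $h=\log x-y$. We show that there is no second one.

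In the coordinates $(y,h,z)$ we have $\X=\partial_y+g\,\partial_z$, where $g=1/\big(y(e^{y+h}-1)\big)$. A Liouvillian first integral $\phi$ independent of $h$ would satisfy $\phi_z\neq0$. Near a general point, its level surface is a graph $z=I(y,h)$ with $I_y=g$. All derivatives $\partial_h^jI$ are restrictions to this surface of elements of one finitely generated $\C$-algebra, namely one generated by the tower of $\phi$ and finitely many inverses. So they are algebraically dependent.

Let $\mathcal M$ be the field of meromorphic functions of $h$ on a small disc, and let $E=\mathcal M(y,e^y)$. The $\partial_h^jI$ are primitives with respect to $y$ of the elements $\partial_h^jg\in E$. By Ostrowski's theorem \cite{Ost}, algebraically dependent primitives have a nontrivial linear combination, with constant coefficients, in the ground field. Hence
\[
\sum_{j=0}^N c_j(h)\,\partial_h^jg=\partial_yu
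\]
with $u\in E$ and $c_j\in\mathcal M$ not all zero. Taking residues at $y=2\pi i\nu-h$, we see that the operator $\sum c_j\partial_h^j$ annihilates $1/(2\pi i\nu-h)$ for every $\nu\in\mathbb Z$. This is impossible, because these functions are linearly independent over $\C$.

\section{Appendix}

We collect the standard facts used above, with proofs in the form in which we need them.

\subsection{The field $\U$ and its derivations}\label{field}

Over a differential field of characteristic zero with algebraically closed constants, every linear system has a fundamental matrix in an extension without new constants \cite[Proposition 1.22]{vdPS}. Algebraic extensions add no constants either. Start with the field of meromorphic germs in $t$, adjoin fundamental matrices for all systems over it by transfinite induction, and take the algebraic closure. Repeating this countably many times produces $\U$. Inhomogeneous linear equations are also solvable in $\U$, since they become homogeneous after adding an unknown $y_0$ with $\delta y_0=0$.

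\begin{lemma}\label{extend}
Let $F\supset\C$ be a differential subfield of $\U$. Every $\C$-linear derivation $v:F\to\U$ that commutes with $\delta$ extends to an element of $\fg$. If $y\in\U$ is transcendental over $F$, then some element of $\fg$ vanishes on $F$ but not on $y$.
\end{lemma}

\begin{proof}
By Zorn's lemma it suffices to extend $v$ to $F(y,\delta y,\ldots)$ for one element $y$. If the $\delta^iy$ are algebraically independent over $F$, put $v(\delta^iy)=\delta^i\eta$ with any $\eta\in\U$.

Otherwise let $P(y,\ldots,\delta^\ell y)=0$ be an irreducible relation over $F$ of least order $\ell$. Let $P_0,\ldots,P_\ell$ be the partial derivatives of $P$, and let $P^v$ be obtained by applying $v$ to the coefficients, all evaluated at $(y,\ldots,\delta^\ell y)$. Then $P_\ell\neq0$, and the field in question is $F(y,\ldots,\delta^\ell y)$. Choose $\eta\in\U$ with
\[
P^v+\sum_{i=0}^\ell P_i\,\delta^i\eta=0 .
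\]
Then $v(\delta^iy)=\delta^i\eta$, $i\leq\ell$, defines an extension of $v$. The derivation $\delta v-v\delta$ vanishes on $F$ and on the $\delta^iy$ with $i<\ell$. It therefore vanishes on the whole field, which is algebraic over the one they generate.

If $v=0$ and $y$ is transcendental, then we are in the first case or $\ell\geq1$. In both cases we can take $\eta\neq0$.
\end{proof}

\subsection{Specialization of constants}

\begin{lemma}\label{special}
Let $C\subset\C$ be an algebraically closed subfield, let $z=(z_1,\ldots,z_q)$ be indeterminates, and put $M=\overline{C(z)}\subset F=\overline{\C(z)}$. If a vector field with coefficients in $M$ has a chain of length $r$ over $F$, then it has one of length $r$ over $M$.
\end{lemma}

\begin{proof}
The fields $M$ and $\C$ are linearly disjoint over $C$. The coefficients of the chain lie in a simple extension of $M\C$, generated by an element $y$ with monic minimal polynomial $P$. Choose a finitely generated $C$-algebra $B\subset\C$ and $0\neq b\in M\otimes_CB$ such that $A_0=(M\otimes_CB)[1/b]$ has the following properties.
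\begin{itemize}
\item $A_0$ contains the coefficients of $P$ and the inverse of its discriminant.
\item $A_0[y]$ contains the coefficients of the chain, and the inverse of one nonzero coefficient of $\omega_1\wedge\cdots\wedge\omega_r$.
\end{itemize}
The ring $A_0[y]$ is stable under the $\partial/\partial z_i$, because $P'(y)$ is a unit in it.

Write $b=\sum m_l\otimes b_l$, with the $m_l$ linearly independent over $C$ and $b_1\neq0$. By the Nullstellensatz there is a $C$-algebra homomorphism $B\to C$ that does not annihilate $b_1$. It induces an $M$-algebra homomorphism $\sigma:A_0\to M$, which commutes with the $\partial/\partial z_i$ since $B$ consists of constants. Extend $\sigma$ to $A_0[y]$ by sending $y$ to a root of $\sigma(P)$. This root is simple, so implicit differentiation shows that the extension still commutes with the $\partial/\partial z_i$. Now write \eqref{chain} in terms of wedge products and apply $\sigma$. The result is a chain of length $r$ over $M$.
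\end{proof}

\end{document}
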